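\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\title[A short proof of capitulation]{A short proof of capitulation for locally free class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11R65; Secondary 11R33}
\keywords{Locally free modules, capitulation, unit values of polynomials}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Greither and Johnston that locally free class groups
of orders in a group algebra capitulate in an extension unramified at prescribed primes.
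The proof uses no class field theory, K-theory or representation theory.
It also shows that the base field need not contain any particular roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

If $K/F$ is a Galois extension of number fields with group $G$, then $\OO_K$ is a module
over its associated order
\[
\A_{K/F}=\{\lambda\in F[G] \mid \lambda\OO_K\subseteq\OO_K\}.
\]
This module can be locally free without being free, just as an ideal of $\OO_F$ can fail
to be principal. Ideals become principal in the Hilbert class field, and one may ask whether
locally free modules can likewise be made free by an extension whose ramification is under control.

Greither and Johnston \cite[Theorem 1.1]{GJ} proved a result of this kind for the locally free
class group $\Cl(\A)$ of an order $\A$ containing $\OO_F[G]$. They assumed that $F$ contains a
primitive $n$-th root of unity, where $n$ is the exponent of $G$. We give a simpler proof,
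in which this assumption plays no part. Recall that every element of $\Cl(\A)$ is the class
of a locally free $\A$-module of rank one (see \cite[\S 49A]{CR2}). The theorem of \cite{GJ}
is therefore contained in the following statement.

\begin{theorem}\label{main}
Let $G$ be a finite group, $F$ a number field and $S$ a finite set of finite primes of $F$.
There is a number field $E$, unramified over $\Q$ at every rational prime below $S$,
such that $L=EF$ has the following property. If $\A$ is an $\OO_F$-order with
$\OO_F[G]\subseteq\A\subseteq F[G]$ and $M$ is a locally free $\A$-module of rank one,
then $M\otimes_{\OO_F}\OO_L$ is free over $\A\otimes_{\OO_F}\OO_L$.

In particular, $L/F$ is unramified at the primes of $S$, and the natural map
\[
\Cl(\A)\longrightarrow\Cl(\A\otimes_{\OO_F}\OO_L)
\]
is trivial for every such $\A$.
\end{theorem}

\begin{corollary}\label{disjoint}
In Theorem \ref{main}, take $S$ to contain the primes that ramify in $F/\Q$.
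Let $K/F$ be a Galois extension with group $G$, unramified at the finite primes outside $S$,
for which $\OO_K$ is locally free over $\A_{K/F}$. Then $K$ and $L$ are linearly disjoint
over $F$, we have
\[
\OO_{LK}=\OO_K\otimes_{\OO_F}\OO_L, \qquad \A_{LK/L}=\A_{K/F}\otimes_{\OO_F}\OO_L,
\]
and $\OO_{LK}$ is free over $\A_{LK/L}$.
\end{corollary}

\begin{remark}
The idea is to look for a generator of the form $x\otimes\theta+y\otimes 1$, with $x,y\in M$
and $\theta$ an algebraic integer. This succeeds when $f(\theta)$ is a unit, where
$f\in\Z[X]$ is a certain determinant. We find a monic polynomial $g$ that is a unit modulo $f$,
and take $\theta$ to be a root of
\[
g^m+Xf^m .
\]
The derivative of this polynomial is $f^m$ modulo $m$, which prevents the prime divisors
of $m$ from ramifying in $\Q(\theta)$.
\end{remark}

\begin{remark}
The proof in \cite{GJ} has two stages. The first treats maximal orders, using the splitting
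of $F[G]$, the classification of maximal orders in matrix algebras, Morita equivalence and the
principal ideal theorem. The second treats the kernel group, using Milnor's exact sequence,
its behaviour under base change and a capitulation result for units. We use none of these.
Apart from first facts about number fields, our only input is the Jordan--Zassenhaus theorem,
that is, the finiteness of class numbers of orders. Since we construct a generator,
Corollary \ref{disjoint} needs no cancellation theorem. The linear disjointness assumed
in \cite[Corollary 1.2]{GJ} also becomes part of the conclusion.
\end{remark}

\begin{remark}
Without a condition on ramification, capitulation follows from work of Jacobinski
\cite{Jacobinski}, as noted in \cite[Remark 1.3]{GJ}. Our ingredients also have a history.
Skolem \cite{Skolem} showed that a primitive polynomial takes a unit value at some algebraic
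integer, and Dade \cite{Dade} rediscovered this. Proposition \ref{monic} is a form of their
theorem, and its proof uses powers of a lattice in the manner of Dade, Taussky and
Zassenhaus \cite{DTZ}. The use of unit values to turn local isomorphisms of modules into
global ones is developed by Estes and Guralnick \cite{EG}.

Proposition \ref{unit}, which adds the condition on ramification, also follows from the much
deeper approximation theorems of Cantor and Roquette \cite{CaR} and Moret-Bailly \cite{MB}.
Here the polynomial $g^m+Xf^m$ takes the place of that theory. The device of choosing
exponents so that most of a derivative vanishes modulo $m$ appears in
\cite[Proposition 3.1]{GJ}, and is familiar from the construction of \'etale covers in positive
characteristic (see \cite{Kedlaya}). None of the results mentioned in this remark is assumed below.
\end{remark}

\begin{proof}[Proof of Corollary \ref{disjoint}]
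A rational prime that ramifies in $K$ lies below $S$, so it is unramified in $E$ and in the
normal closure of $E$. By Minkowski's theorem, this normal closure meets $K$ in $\Q$.
Thus $K$ and $E$ are linearly disjoint over $\Q$ and have coprime discriminants, which gives
$\OO_{EK}=\OO_K\otimes_\Z\OO_E$ (see \cite[III.2.13]{FT}). In the same way
$\OO_L=\OO_F\otimes_\Z\OO_E$. Hence $\OO_{LK}=\OO_K\otimes_{\OO_F}\OO_L$, so $K$ and $L$
are linearly disjoint over $F$ and $\Gal(LK/L)=G$.

The $\A_{K/F}$-module $\OO_K$ has rank one because $[K:F]=|G|$. By Theorem \ref{main},
$\OO_{LK}$ has a free generator $z$ over the order $\B=\A_{K/F}\otimes_{\OO_F}\OO_L$ of $L[G]$.
An element $\lambda\in L[G]$ satisfies $\lambda\B z\subseteq\B z$ exactly when $\lambda\in\B$.
Therefore $\A_{LK/L}=\B$.
\end{proof}

\section{Unit Values of Polynomials}

A polynomial in $\Z[X]$ is \emph{primitive} if its coefficients have greatest common divisor $1$.
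We use the Jordan--Zassenhaus theorem \cite[Theorem 24.1]{CR1} in the following form:
\emph{over a $\Z$-order in a finite-dimensional semisimple $\Q$-algebra, there are only finitely
many isomorphism classes of lattices of any given $\Z$-rank.}

\begin{proposition}\label{monic}
Let $f\in\Z[X]$ be primitive and non-constant. Then some monic non-constant
$g\in\Z[X]$ is a unit in $\Z[X]/(f)$.
\end{proposition}

\begin{proof}
Repeated factors of $f$ do not affect which polynomials are units modulo $f$, so we may assume
that $f$ is squarefree. Let $d$ be its degree and $a$ its leading coefficient. Write $\alpha$
for the class of $X$ in the semisimple algebra $V=\Q[X]/(f)$, and put
\[
P_k=\Z+\Z\alpha+\dots+\Z\alpha^k, \qquad\text{so that}\qquad P_kP_l=P_{k+l}.
\]
For $k\geq d$, the group $P_k$ spans $V$, and the relation $\alpha^{k+1-d}f(\alpha)=0$ gives
$a\alpha P_k\subseteq P_k$. These $P_k$ are thus lattices of rank $d$ over the order
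$\Z[a\alpha]$, and so two of them are isomorphic. An isomorphism extends to a $V$-linear
automorphism of $V$, whence $P_{i+j}=wP_i$ for some $i\geq d$, $j\geq1$ and $w\in V^\times$.
It follows that $P_{l+j}=wP_l$ for all $l\geq i$. Taking $k=ij$ and $u=w^i$, we obtain
\begin{equation}\label{period}
P_{2k}=uP_k .
\end{equation}

We claim that $u\in P_k$. By \eqref{period}, the lattice $J=u^{-1}P_k$ satisfies $J^2=J$.
If $\mathbf{e}$ is a column vector whose entries form a $\Z$-basis of $J$, then
$\mathbf{e}=C\mathbf{e}$ for some matrix $C$ with entries in $J$. So $\det(I-C)$ annihilates $J$,
and is zero because $J$ spans $V$. But $\det(I-C)\in 1+J$, since $J$ is closed under
multiplication. Hence $1\in J$, which proves the claim.

Write $u=g_0(\alpha)$ with $g_0\in\Z[X]$ of degree at most $k$. By \eqref{period},
every polynomial in $\Z[X]$ of degree at most $2k$ has the form
\[
g_0r+fs, \qquad r,s\in\Z[X],\quad \deg r\leq k,\quad \deg s\leq 2k-d;
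\]
here $s$ has integer coefficients by Gauss's lemma, as $f$ is primitive. Applied to the
polynomial $1$, this shows that $g_0$ is a unit modulo $f$. Applied to $X^{2k}$, it shows, on
comparing coefficients of $X^{2k}$, that the coefficient $c$ of $X^k$ in $g_0$ is prime to $a$.
Choose $t\geq1$ and $b\in\Z$ with $c^t-ab=1$. Then
\[
g=g_0^t-bX^{kt-d}f
\]
is monic of degree $kt$, and is a unit modulo $f$.
\end{proof}

\begin{proposition}\label{unit}
Let $f\in\Z[X]$ be primitive and non-constant, and let $m$ be a positive integer.
Then there is an algebraic integer $\theta$ such that $f(\theta)\in\Z[\theta]^\times$
and no prime divisor of $m$ ramifies in $\Q(\theta)$.
\end{proposition}

\begin{proof}
Take $g$ as in Proposition \ref{monic}. Replacing $g$ by a power, we may assume that
$\deg g\geq\deg f+2$. Then
\[
h=g^m+Xf^m
\]
is monic; let $\theta$ be a root. Since $h$ is a unit modulo $f$, we have $(f,h)=\Z[X]$.
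Evaluating at $\theta$ shows that $f(\theta)\in\Z[\theta]^\times$.

Let $p$ be a prime dividing $m$. Then $h'\equiv f^m \pmod p$, so $h$ and $h'$ are coprime
modulo $p$. Thus $h$ is separable modulo $p$, and so is its factor $h_0$, the minimal polynomial
of $\theta$. Hence $p$ does not divide the discriminant of $h_0$, and is unramified in $\Q(\theta)$.
\end{proof}

\section{Capitulation for a Single Module}

We next apply Proposition \ref{unit} to a determinant. Taking this determinant over $\Z$
allows us to ignore the structure of both the base field and the algebra.

\begin{proposition}\label{single}
Let $F$ be a number field, $\A$ an $\OO_F$-order in a non-zero finite-dimensional $F$-algebra,
$M$ a locally free $\A$-module of rank one, and $m$ a positive integer. Then there is an algebraic
integer $\theta$ such that no prime divisor of $m$ ramifies in $\Q(\theta)$, and
$M\otimes_{\OO_F}\OO_L$ is free over $\A\otimes_{\OO_F}\OO_L$ for every number field
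$L\supseteq F(\theta)$.
\end{proposition}

\begin{proof}
The $\Z$-modules $\A$ and $M$ are free of the same rank. Fix a basis of each, and for $x\in M$ let
$R_x$ be the integer matrix of the map $\A\to M$, $\lambda\mapsto\lambda x$.
For every non-zero integer $b$, the Chinese remainder theorem and local freeness give
isomorphisms of $\A$-modules
\[
M/bM\cong\prod_{\mathfrak p\mid b}M_{\mathfrak p}/bM_{\mathfrak p}
\cong\prod_{\mathfrak p\mid b}\A_{\mathfrak p}/b\A_{\mathfrak p}\cong\A/b\A ,
\]
where $\mathfrak p$ runs over primes of $F$. If $x$ lifts a generator of $M/bM$, then
$\det R_x$ is prime to $b$. Taking $b=2$, we find $x\in M$ with $\det R_x\neq0$.
Taking $b=\det R_x$, we then find $y\in M$ with $\det R_y$ prime to $\det R_x$. The polynomial
\[
f(X)=\det(XR_x+R_y)\in\Z[X]
\]
is non-constant, with leading coefficient $\det R_x$ and constant term $\det R_y$.
It is therefore primitive. Let $\theta$ be given by Proposition \ref{unit}.

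Let $L\supseteq F(\theta)$ and put $z=x\otimes\theta+y\otimes1$. The $\OO_L$-linear map
\[
\A\otimes_\Z\OO_L\longrightarrow M\otimes_\Z\OO_L, \qquad \lambda\mapsto\lambda z,
\]
has matrix $\theta R_x+R_y$. Its determinant $f(\theta)$ is a unit, so it is bijective.
Passing to quotients, we obtain a surjection of $(\A\otimes_{\OO_F}\OO_L)$-modules
\[
\A\otimes_{\OO_F}\OO_L\longrightarrow M\otimes_{\OO_F}\OO_L .
\]
Both sides are $\OO_L$-lattices of the same rank, so this is an isomorphism.
\end{proof}

\section{Proof of the Main Theorem}

It remains to observe that only finitely many modules have to be treated.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\A$ be an order as in the theorem and let $\lambda=\sum_{\sigma\in G}\lambda_\sigma\sigma\in\A$.
Each $\lambda\sigma^{-1}$ lies in $\A$ and so is integral over $\OO_F$. The trace of
multiplication by this element on $F[G]$, namely $|G|\lambda_\sigma$, thus lies in $\OO_F$. Hence
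\[
\OO_F[G]\subseteq\A\subseteq|G|^{-1}\OO_F[G],
\]
and there are only finitely many such $\A$. By the Jordan--Zassenhaus theorem, each has only
finitely many locally free modules $M$ of rank one, up to isomorphism.

Let $m$ be the product of the rational primes below $S$. Apply Proposition \ref{single} to each
of these finitely many pairs $(\A,M)$, and let $E$ be the field generated over $\Q$ by the
resulting numbers $\theta$. No prime divisor of $m$ ramifies in any $\Q(\theta)$, so none ramifies
in their compositum $E$. Consequently $L=EF$ is unramified over $F$ at the primes of $S$.
As $L$ contains every $F(\theta)$, each $M\otimes_{\OO_F}\OO_L$ is free over
$\A\otimes_{\OO_F}\OO_L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CaR}
D.~C. Cantor and P.~Roquette,
\emph{On diophantine equations over the ring of all algebraic integers},
J. Number Theory \textbf{18} (1984), 1--26.

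\bibitem{CR1}
C.~W. Curtis and I.~Reiner,
\emph{Methods of representation theory}, Vol.~I, Wiley, New York, 1981.

\bibitem{CR2}
C.~W. Curtis and I.~Reiner,
\emph{Methods of representation theory}, Vol.~II, Wiley, New York, 1987.

\bibitem{Dade}
E.~C. Dade,
\emph{Algebraic integral representations by arbitrary forms},
Mathematika \textbf{10} (1963), 96--100; correction, \textbf{11} (1964), 89--90.

\bibitem{DTZ}
E.~C. Dade, O.~Taussky and H.~Zassenhaus,
\emph{On the theory of orders, in particular on the semigroup of ideal classes and genera of an
order in an algebraic number field},
Math. Ann. \textbf{148} (1962), 31--64.

\bibitem{EG}
D.~R. Estes and R.~M. Guralnick,
\emph{Module equivalences: local to global when primitive polynomials represent units},
J. Algebra \textbf{77} (1982), 138--157.

\bibitem{FT}
A.~Fr\"ohlich and M.~J. Taylor,
\emph{Algebraic number theory}, Cambridge University Press, Cambridge, 1991.

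\bibitem{GJ}
C.~Greither and H.~Johnston,
\emph{Capitulation for locally free class groups of orders of group algebras over number fields},
arXiv:math/0611820, version dated 9 July 2009.

\bibitem{Jacobinski}
H.~Jacobinski,
\emph{\"Uber die Geschlechter von Gittern \"uber Ordnungen},
J. Reine Angew. Math. \textbf{230} (1968), 29--39.

\bibitem{Kedlaya}
K.~S. Kedlaya,
\emph{More \'etale covers of affine spaces in positive characteristic},
J. Algebraic Geom. \textbf{14} (2005), 187--192.

\bibitem{MB}
L.~Moret-Bailly,
\emph{Groupes de Picard et probl\`emes de Skolem II},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 181--194.

\bibitem{Skolem}
Th.~Skolem,
\emph{L\"osung gewisser Gleichungen in ganzen algebraischen Zahlen, insbesondere in Einheiten},
Skr. Norske Vid.-Akad. Oslo I (1934), no.~10.

\end{thebibliography}

\end{document}
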